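\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{On the exact horizon of black holes in a D-dimensional noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The horizon equation of the Schwarzschild black hole in a space with constant noncommutativity $\theta_{ij}$ has so far been truncated at second order in $\theta$ and solved for $D\le5$. We solve it without truncation, for every $D\geq4$ and every $\theta_{ij}$. A horizon exists precisely above an explicit minimal mass. It is unique, and its radius is obtained to all orders. For $D=5$ and equal deformation parameters the radius has a closed form with no perturbative correction. The horizons of the charged black hole are also classified exactly.
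\end{abstract}

\section*{Introduction}

Noncommuting coordinates arise in string theory \cite{SW,DN} and from the gravitational limits on localizing an event \cite{DFR}. Black holes are a natural place to test them, since a small horizon should feel the noncommutativity scale. This is also the regime that an expansion in the deformation parameter cannot reach.

We consider a commuting time and $D-1$ space coordinates obeying
\begin{equation}
[\hat x_i,\hat x_j]=i\theta_{ij},\qquad [\hat x_i,\hat p_j]=i\delta_{ij},\qquad[\hat p_i,\hat p_j]=0,
\label{ccr}
\end{equation}
with $\theta_{ij}$ real, constant, antisymmetric and not identically zero. Operators built from the $\hat x_i$ are represented by functions, their Weyl symbols, through the linear correspondence $e^{ik\cdot\hat x}\leftrightarrow e^{ik\cdot X}$. The operator product then becomes the Moyal product
\begin{equation}
(f\star g)(X)=\exp\Big(\frac i2\theta_{ij}\frac{\partial}{\partial X_i}\frac{\partial}{\partial Y_j}\Big)f(X)g(Y)\Big|_{Y=X}.
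\label{star}
\end{equation}

Nasseri \cite{Nas} proposed to locate the horizon by replacing $r^2$ with $\hat x_i\hat x_i$ in the Schwarzschild metric, and charge was added in \cite{NF}. Chabab, El Moumni and Sedra \cite{CES} extended the proposal to $D$ dimensions. At order $\theta^2$ they obtained a polynomial equation and solved it for $D\le5$, leaving open the cases $D>5$ and the charged equation. The black holes of noncommutative gauge gravity are also known to second order \cite{CTZ,JKP,Tou}. All-order metrics exist for other deformations, such as twists adapted to the symmetries \cite{SS,OS} or noncommuting angles \cite{WZZ}, and in models where the source is smeared by a postulated Gaussian \cite{NSS,Riz,SSN}.

In this work we solve the problem of \cite{Nas,CES} exactly, with and without charge. The starting tool is known: it is the Mehler formula for the Weyl symbol of the oscillator semigroup, which gives the symbol of the oscillator resolvent \cite{DK} (see also \cite{CRT}). Related uses of noncommuting radii are the Coulomb potential of \cite{Lic} and the $(2+1)$-dimensional fuzzy geometry of \cite{Vie}. To our knowledge, Results 1 to 5 below are new. As in \cite{Nas,CES}, the deformed metric function is an ansatz and is not derived from field equations.

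\section*{Schwarzschild black holes to all orders in $\theta$}

The Schwarzschild metric in $D\ge4$ dimensions is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{D-2},\qquad f=1-\Big(\frac{r_H}{r}\Big)^{D-3},
\label{ST}
\end{equation}
where $r_H^{D-3}=16\pi GM/[(D-2)\Omega_{D-2}]$ and $\Omega_{D-2}$ is the area of the unit $(D-2)$-sphere. The noncommutative version of $f$ is the operator
\begin{equation}
\hat f=1-r_H^{2s}\,(\hat r^2)^{-s},\qquad \hat r^2=\hat x_i\hat x_i,\qquad s=\frac{D-3}{2}.
\label{fhat}
\end{equation}
The algebra (\ref{ccr}) is realized on canonical variables by $\hat x_i=x_i-\frac12\theta_{ij}p_j$, $\hat p_i=p_i$. In \cite{CES} these variables are treated as numbers and the angular momentum term is set to zero, so that $\hat r^2$ becomes $x^2+B$ with $B=\frac14|\theta p|^2$. Expanding to first order in $B$ gives the equation studied there,
\begin{equation}
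|x|^{D-1}-r_H^{D-3}|x|^2+s\,r_H^{D-3}B=0 .
\label{trin}
\end{equation}
Before expansion the condition reads $x^2+B=r_H^2$, so the second positive root of (\ref{trin}) is produced by the truncation. Moreover, treating $x$ and $p$ as numbers drops terms of the product (\ref{star}) which are themselves of order $\theta^2$. We therefore keep the operator (\ref{fhat}) and compute its Weyl symbol $F$. The horizon equation is $F=0$.

A rotation brings $\theta_{ij}$ to block form, with $m$ planes of parameters $\theta_1\ge\dots\ge\theta_m>0$ and $D-1-2m$ commuting directions $z$. Put $\bar\theta_i=\theta_a$ if the $i$-th axis lies in the $a$-th plane, and $\bar\theta_i=0$ otherwise. We also write
\[
S_1=\sum_a\theta_a,\qquad S_2=\sum_a\theta_a^2,\qquad X=r\omega,\qquad|\omega|=1,\qquad y=r^2 .
\]
Each plane carries a harmonic oscillator, so that
\[
\hat r^2=\sum_a\theta_a(2N_a+1)+z^2\ \geq\ S_1>0,
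\]
with $N_a$ the number operators. Negative powers of $\hat r^2$ are thus bounded operators, given for $\nu>0$ by the norm convergent integral $(\hat r^2)^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty\tau^{\nu-1}e^{-\tau\hat r^2}d\tau$.

The Mehler formula \cite{DK} states that, for $[\hat x_1,\hat x_2]=i\theta$, the operator $e^{-\tau(\hat x_1^2+\hat x_2^2)}$ has symbol
\[
\sech(\theta\tau)\,\exp\big[-(X_1^2+X_2^2)\tanh(\theta\tau)/\theta\big].
\]
Different blocks commute. Hence the symbol of $(\hat r^2)^{-\nu}$ is
\begin{equation}
W_\nu(X)=\frac1{\Gamma(\nu)}\int_0^\infty\tau^{\nu-1}c(\tau)\,e^{-y\lambda(\tau)}\,d\tau ,
\label{W}
\end{equation}
where
\begin{equation}
c(\tau)=\prod_{a=1}^m\sech(\theta_a\tau),\qquad
\lambda(\tau)=\sum_i\omega_i^2\lambda_i(\tau),\qquad
\lambda_i(\tau)=\frac{\tanh(\bar\theta_i\tau)}{\bar\theta_i},
\end{equation}
and $\lambda_i=\tau$ when $\bar\theta_i=0$. The exact horizon equation is then
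\begin{equation}
F(X)=1-r_H^{2s}\,W_s(X)=0 .
\label{hor}
\end{equation}
Since $e^{ik\cdot\hat x}$ has phase space symbol $e^{ik\cdot(x-\theta p/2)}$, the symbol of $\hat f$ in the canonical variables is $F(x-\frac12\theta p)$. The momentum, which enters (\ref{trin}) as an undetermined parameter, only translates the horizon.

For $\tau>0$ we have
\begin{equation}
0<\lambda\le\tau,\qquad \frac{d\lambda}{d\tau}>0,\qquad e^{-S_1\tau}<c(\tau)\le2e^{-\theta_1\tau}.
\label{bounds}
\end{equation}
The integral (\ref{W}) is therefore holomorphic for $|\mathrm{Im}\,X|^2<\theta_1$, and in particular finite at the origin. From now on a prime denotes $\partial/\partial y$ at fixed $\omega$. We have $W_\nu'<0$, and $W_\nu\to0$ as $y\to\infty$ by dominated convergence. So (\ref{hor}) has one simple root $r_h(\omega)>0$ on each ray if $r_H^{2s}W_s(0)>1$, and no positive root otherwise. This condition does not depend on $\omega$, and the root is analytic in $\omega$ by the implicit function theorem.

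The bounds (\ref{bounds}) also give $W_s>(y+S_1)^{-s}$. Finally, $\lambda_i$ is a strictly decreasing function of $\bar\theta_i$, and lowering $\lambda$ raises $W_s$ and hence $r_h$. We have proved the following.

\result{1}{For every $D\ge4$ and every $\theta_{ij}\neq0$, a horizon exists if and only if $M>M_{\min}$, where
\begin{equation}
M_{\min}=\frac{(D-2)\,\Omega_{D-2}}{16\pi G}\;\Gamma(s)\left[\int_0^\infty\frac{\tau^{s-1}\,d\tau}{\prod_a\cosh(\theta_a\tau)}\right]^{-1}.
\label{Mmin}
\end{equation}
It is a single real analytic hypersurface $r=r_h(\omega)$ surrounding the origin, and there is no inner horizon. The radius increases with $M$ and satisfies $r_h^2>r_H^2-S_1$. It is largest in the plane of $\theta_1$ and smallest along the axes of least $\bar\theta_i$. The horizon is round if and only if all the $\bar\theta_i$ are equal.}

The root can be constructed for any such mass. By H\"older's inequality $\ln W_s$ is convex in $y$. Newton's iteration
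\[
y_0=0,\qquad y_{k+1}=y_k-\frac{W_s(y_k)}{W_s'(y_k)}\ln\big[r_H^{2s}W_s(y_k)\big]
\]
therefore increases monotonically to $r_h^2$.

To expand in $\theta$, we first check that (\ref{W}) is smooth at $\theta=0$. Let $k_0=\tanh1$. If $\theta_1\tau\le1$, then $\lambda\ge k_0\tau$. If $\theta_1\tau\ge1$, then $\lambda\ge k_0/\theta_1$, while $\theta_1\tau+k_0y/\theta_1\ge2\sqrt{k_0y\tau}$. Thus, uniformly in $\theta$,
\[
c(\tau)e^{-y\lambda(\tau)}\le e^{-k_0y\tau}+2e^{-2\sqrt{k_0y\tau}} .
\]
Derivatives in $X$ or $\theta_a$ multiply this bound by at most a polynomial in $\tau$. It follows that $W_\nu$ is smooth in $(X,\theta_a)$ for $X\neq0$, is even in each $\theta_a$, and reduces to $r^{-2\nu}$ at $\theta=0$. By the implicit function theorem, $r_h$ is smooth in $(\omega,\theta_a)$ and even in each $\theta_a$ near $\theta=0$.

The scaling $W_\nu(X;\epsilon\theta)=\epsilon^{-\nu}W_\nu(X/\sqrt\epsilon;\theta)$ identifies the Taylor series in $\theta$ with the expansion at large $y$. The change of variable $u=\lambda(\tau)$ turns $\tau^{\nu-1}c\,d\tau$ into $u^{\nu-1}\varphi(u)\,du$, with $\varphi$ even and analytic near $0$. Write $[u^j]$ for a Taylor coefficient. Changing variable in the residue,
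\[
[u^j]\,\varphi=\mathop{\rm Res}_{u=0}\frac{\varphi(u)\,du}{u^{j+1}}=[\tau^j]\;c(\tau)\Big(\frac{\tau}{\lambda(\tau)}\Big)^{\nu+j}.
\]
Watson's lemma now gives $W_\nu\sim y^{-\nu}A_\nu(y^{-2})$, where $A_\nu(\xi)=\sum_{k\geq0}a_k(\nu)\xi^k$ and
\begin{equation}
a_k(\nu)=\frac{\Gamma(\nu+2k)}{\Gamma(\nu)}\,[\tau^{2k}]\;c(\tau)\Big(\frac{\tau}{\lambda(\tau)}\Big)^{\nu+2k}.
\label{ak}
\end{equation}
From $c=1-\frac12S_2\tau^2+\dots$ and $\lambda=\tau-\frac13|\theta\omega|^2\tau^3+\dots$, with $|\theta\omega|^2=\sum_i\bar\theta_i^2\omega_i^2$, we find $a_0=1$ and
\begin{equation}
a_1(\nu)=\nu(\nu+1)\Big[\frac{\nu+2}{3}|\theta\omega|^2-\frac{S_2}{2}\Big].
\label{a1}
\end{equation}

In terms of $\xi=r_h^{-4}$, equation (\ref{hor}) becomes $\xi=r_H^{-4}A_s(\xi)^{-2/s}$, and $r_h/r_H=A_s(\xi)^{1/2s}$. By the Lagrange--B\"urmann formula, the coefficient of $r_H^{-4k}$ in $r_h/r_H$ is, for $k\ge1$,
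\[
\frac1k[\xi^{k-1}]\,A_s^{-2k/s}\frac{d}{d\xi}A_s^{1/2s}=\frac{1}{1-4k}[\xi^k]\,A_s^{(1-4k)/2s}.
\]

\result{2}{In every dimension $D\ge4$ the horizon radius has the asymptotic expansion
\begin{equation}
\frac{r_h(\omega)}{r_H}\sim\sum_{k\ge0}\frac{r_H^{-4k}}{1-4k}\,[\xi^k]\,A_s(\xi)^{\frac{1-4k}{D-3}},
\label{series}
\end{equation}
whose $k$-th term is of order $\theta^{2k}$. In particular
\begin{equation}
\frac{r_h(\omega)}{r_H}=1+\frac{D-1}{24\,r_H^4}\Big[(D+1)|\theta\omega|^2-3S_2\Big]+\mathcal O(\theta^4).
\label{second}
\end{equation}}

The angular mean of $|\theta\omega|^2$ is $2S_2/(D-1)$, so the mean of the correction in (\ref{second}) is $(5-D)S_2/(24r_H^4)$. At this order the horizon grows on average for $D=4$ and shrinks on average for $D\ge6$.

A surface $F=0$ that is not round need not be null, so its causal meaning has to be checked. We write (\ref{ST}) in ingoing coordinates and replace $f$ by $F$. This defines, for $r>0$, the effective metric
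\begin{equation}
ds^2=-F(r\omega)\,dv^2+2\,dv\,dr+r^2d\Omega_{D-2}^2 ,
\label{eff}
\end{equation}
with the null vector $-\partial_r$ pointing to the future. A point \emph{escapes} if some future causal curve from it reaches arbitrarily large $r$. The other points form the black hole region. Three facts will be used.

(a) By following $-\partial_r$, any point reaches all smaller radii on its ray.

(b) The radial curves $dr/dv=F/2$ are null. Since $F\to1$ at infinity, a point escapes if $F>0$ on its ray from that point outwards.

(c) Suppose that a smooth function $\rho(\omega)>0$ satisfies $F(\rho\omega)+|\nabla\rho|^2/\rho^2<0$ for all $\omega$, the gradient being that of the unit sphere. Then $d(r-\rho)$ is timelike on $r=\rho$. It is negative on $-\partial_r$, hence on every future causal vector. So no point with $r<\rho(\omega)$ escapes.

For $M\le M_{\min}$, every point escapes by (b). For $M>M_{\min}$, we may apply (c) with any constant $\rho<\min r_h$. By (a), the black hole region is then bounded by a radial graph $r=h(\omega)$, and $h\le r_h$ by (b). For small $\theta$ we have $|\nabla r_h|^2=\mathcal O(\theta^4)$, and $\partial_rF$ is bounded below by a positive constant near $r_H$. Thus (c) also applies to $\rho=r_h-C\theta_1^4$ with $C$ large enough.

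\result{3}{The metric (\ref{eff}) contains a black hole if and only if $M>M_{\min}$. Its event horizon $r=h(\omega)$ satisfies $\min r_h\le h(\omega)\le r_h(\omega)$ and $h=r_h+\mathcal O(\theta^4)$. In particular it obeys (\ref{second}), and $h=r_h$ exactly when $r_h$ is constant.}

For $D=4$ there is a single parameter $\theta=\theta_{12}$. Expanding $\sech$ in exponentials gives $W_s(0)=2\beta(s)\theta^{-s}$, with $\beta(s)=\sum_{k\ge0}(-1)^k(2k+1)^{-s}$. If $\chi$ is the angle from the commuting axis, we obtain
\begin{equation}
M_{\min}=\frac{\sqrt\theta}{4G\,\beta(1/2)},\qquad
\frac{r_h}{r_H}=1+\frac{\theta^2}{8r_H^4}\,(5\sin^2\chi-3)+\mathcal O(\theta^4).
\end{equation}
The horizon is flattened at the poles and bulges in the noncommutative plane.

For $D=5$ and $\theta_1=\theta_2=\theta$, the substitution $u=\tanh\theta\tau$ evaluates (\ref{W}) as $W_1=(1-e^{-y/\theta})/y$. This is the known symbol of the inverse of the two-dimensional oscillator \cite{CRT,DK}. Hence
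\begin{equation}
F=1-\frac{r_H^2}{r^2}\Big(1-e^{-r^2/\theta}\Big),
\end{equation}
and a horizon exists if and only if $\alpha=r_H^2/\theta>1$. With $w=r_h^2/\theta-\alpha$, the equation $F=0$ reads $we^w=-\alpha e^{-\alpha}$. The solution $w=-\alpha$ corresponds to $r=0$ and is not a zero of $F$. The other one is given by the principal branch $\mathcal W_0$ of the Lambert function \cite{Cor}:
\begin{equation}
r_h^2=r_H^2+\theta\,\mathcal W_0\big(-\alpha e^{-\alpha}\big)
=r_H^2-\theta\sum_{k\ge1}\frac{k^{k-1}}{k!}\big(\alpha e^{-\alpha}\big)^k .
\label{lambert}
\end{equation}
The series converges for every $\alpha>1$. The whole correction is exponentially small in $r_H^2/\theta$, so no expansion in powers of $\theta$ can detect it.

More generally, the horizon is round when $D$ is odd, $m=s+1$ and all the $\theta_a$ are equal. It is then a Killing horizon of (\ref{eff}). In units where $\theta_a=1$, and with $u=\tanh\tau$,
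\begin{equation}
\Gamma(s)W_s=\int_0^1g(u)e^{-yu}du,\qquad g=u^{s-1}\varphi(u),\qquad\varphi=\Big(\frac{\tau}{\sinh\tau}\Big)^{s-1}.
\end{equation}
Since $\varphi\le1$, we have $W_s<y^{-s}$ and so $r_h<r_H$. The Hawking temperature is
\begin{equation}
T=\frac{1}{4\pi}\,\partial_rF\Big|_{r_h}=-\frac{\sqrt y}{2\pi}\,\frac{W_s'}{W_s},\qquad y=r_h^2 .
\end{equation}
It is positive and tends to zero as $y\to0$. By Watson's lemma it behaves as $(D-3)/4\pi r_h$ at large $y$.

To count its critical points we use Laguerre's rule of signs \cite{PS}. This rule says that the Laplace transform of a nonzero density with at most $k$ changes of sign has at most $k$ real zeros, counted with multiplicity. Extend $g$ by zero for $u>1$ and fix $\ell>0$. Since $y^{-1/2}$ is the transform of $(\pi u)^{-1/2}$,
\[
\Gamma(s)\frac{W_s}{\sqrt y}\,(2\pi T-\ell)=\int_0^\infty\big[ug(u)-\ell J(u)\big]e^{-yu}du,
\qquad J(u)=\int_0^u\frac{g(w)\,dw}{\sqrt{\pi(u-w)}} .
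\]
The density in brackets is negative for $u>1$. For $0<u<1$,
\begin{equation}
\frac{J(u)}{ug(u)}=\frac1{\sqrt{\pi u}}\int_0^1\frac{\eta^{s-1}}{\sqrt{1-\eta}}\,\frac{\varphi(u\eta)}{\varphi(u)}\,d\eta ,
\label{ratio}
\end{equation}
and direct differentiation gives
\begin{equation}
-u\frac{d}{du}\ln\varphi=\frac{s-1}{1-u^2}\Big(1-\frac{u}{\artanh u}\Big).
\label{logphi}
\end{equation}

Kaluza's theorem \cite{Kal} states that if $b_0=1$, $b_k>0$ and $b_k^2\le b_{k-1}b_{k+1}$, then $1-1/\sum_kb_kz^k$ has nonnegative Taylor coefficients. It applies to $u^{-1}\artanh u=\sum_ku^{2k}/(2k+1)$, which has no zero in the unit disc. By (\ref{logphi}), $-\ln\varphi=\sum_{k\ge1}\gamma_ku^{2k}$ with $\gamma_k\ge0$. Therefore
\[
\frac{\varphi(u\eta)}{\varphi(u)}=\exp\sum_{k\geq1}\gamma_k(1-\eta^{2k})u^{2k}
\]
is a power series in $u^2$ with nonnegative coefficients. The ratio (\ref{ratio}) is then a nonnegative combination of the convex functions $u^{2k-1/2}$, $k\ge0$, and so it is convex.

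Consequently $ug-\ell J$ is positive on at most one interval, and changes sign at most twice. Thus $T$ takes each value at most twice, counted with multiplicity. At a critical point it takes its value exactly twice, and so nowhere else. Since $T$ vanishes at both ends, that point is the strict global maximum and is nondegenerate. Recalling that $M$ increases with $y$, we conclude as follows.

\result{4}{Let $D\geq5$ be odd and let all the $\bar\theta_i$ be equal. Then $r_h<r_H$, and for $D=5$ the radius is (\ref{lambert}). The temperature tends to zero as $M\to M_{\min}$ and has exactly one maximum. The heat capacity $dM/dT$ is positive below the corresponding mass and negative above it.}

\section*{Charged black holes to all orders in $\theta$}

We return to arbitrary $D\ge4$ and $\theta_{ij}\neq0$. For mass parameter $\mu>0$ and charge parameter $q>0$, the commutative metric function is $1-2\mu r^{-2s}+q^2r^{-4s}$. The symbol of the corresponding operator is
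\begin{equation}
F=1-2\mu W_s+q^2W_{2s}=2W_s\,(\mathcal M-\mu),\qquad\mathcal M=\frac{1+q^2W_{2s}}{2W_s}.
\label{RN}
\end{equation}
By (\ref{W}),
\[
F'=\int_0^\infty\lambda\,P\,c\,e^{-y\lambda}\,d\tau,\qquad
P(\tau)=\frac{2\mu\,\tau^{s-1}}{\Gamma(s)}-\frac{q^2\tau^{2s-1}}{\Gamma(2s)} .
\]
The function $P$ is positive before a certain $\tau_0$ and negative after it. Since $\lambda$ is increasing, $\lambda_0=\lambda(\tau_0)$ satisfies $(\lambda_0-\lambda)P>0$ for $\tau\ne\tau_0$. Hence
\begin{equation}
\big(e^{y\lambda_0}F'\big)'=\int_0^\infty(\lambda_0-\lambda)\,\lambda\,P\,c\,e^{y(\lambda_0-\lambda)}d\tau>0 ,
\end{equation}
and $F'=0$ implies $F''>0$, whatever the value of $\mu$.

At a critical point of $\mathcal M$ on a ray, choose $\mu$ equal to the critical value. Then $F=F'=0$, and so $\mathcal M''>0$. Every critical point is thus a strict minimum, and there is at most one. As $\mathcal M\to\infty$ at large $y$, the function $\mathcal M$ is increasing if $\mathcal M'(0)\ge0$. Otherwise it decreases to a single minimum and then increases.

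Put $w_\nu=W_\nu(0)$ and $V_\nu=-W_\nu'(0)>0$. The sign of $\mathcal M'(0)$ is that of $V_s-q^2\Delta$, where $\Delta=V_{2s}w_s-V_sw_{2s}$. With $d\sigma=\tau^{s-1}c\,d\tau$,
\[
\Delta=\frac{1}{2\Gamma(s)\Gamma(2s)}\iint\big[\lambda(\tau)-\lambda(\tilde\tau)\big](\tau^s-\tilde\tau^s)\,d\sigma(\tau)\,d\sigma(\tilde\tau)>0 .
\]
The roots of (\ref{RN}) are therefore governed by the three quantities
\begin{equation}
q_c(\omega)^2=\frac{V_s}{\Delta},\qquad
\mu_0=\frac{1+q^2w_{2s}}{2w_s},\qquad
\mu_e(\omega)=\min_{y\ge0}\mathcal M .
\label{crit}
\end{equation}

It remains to decide when the metric (\ref{eff}), with this $F$, contains a black hole. Set
\[
\mu_-=\max_\omega\min_y\mathcal M\ \le\ \mu_+=\min_y\max_\omega\mathcal M .
\]
If $\mu>\mu_+$, then $F<0$ on a whole sphere, and (c) gives a black hole. If $\mu<\mu_-$, then $F>0$ on a whole ray including the origin, and so also on a small ball. Any point can enter this ball by (a). It can then move to that ray along a timelike curve of constant $r$, and escape by (b).

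At $\theta=0$ the function $\mathcal M=\frac12(y^s+q^2y^{-s})$ has the nondegenerate minimum $q$ at $y_*=q^{1/s}$. For small $\theta$ the critical point, which is unique, moves by $\mathcal O(\theta^2)$. Hence $\mu_e(\omega)=\mathcal M(y_*,\omega)+\mathcal O(\theta^4)$ uniformly in $\omega$. Since $\mu_-\le\mu_+\le\max_\omega\mathcal M(y_*,\omega)$, both $\mu_\pm$ equal this last maximum up to $\mathcal O(\theta^4)$. Finally, by (\ref{a1}),
\[
\mathcal M(y_*,\omega)=q\Big[1+\frac{\frac12a_1(2s)-a_1(s)}{y_*^2}\Big]+\mathcal O(\theta^4),
\]
where $\frac12a_1(2s)-a_1(s)=\frac12s^2\big[(D-1)|\theta\omega|^2-S_2\big]$. This is largest when $|\theta\omega|=\theta_1$.

\result{5}{For every $D\ge4$ and every $\theta_{ij}\ne0$, the positive roots of (\ref{RN}) on the ray $\omega$ are as follows.
\begin{itemize}
\item[-] If $q\le q_c(\omega)$, there is one root for $\mu>\mu_0$ and none otherwise. No inner horizon occurs at any mass.
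\item[-] If $q>q_c(\omega)$, then $\mu_e<\mu_0$. There is no root for $\mu<\mu_e$ and a double root for $\mu=\mu_e$. There are two roots for $\mu_e<\mu<\mu_0$ and one for $\mu\ge\mu_0$.
\end{itemize}
The metric (\ref{eff}) contains a black hole for $\mu>\mu_+$ and none for $\mu<\mu_-$. At fixed $q$,
\begin{equation}
\mu_\pm=q\left[1+\frac{(D-3)^2\big[(D-1)\theta_1^2-S_2\big]}{8\,q^{4/(D-3)}}\right]+\mathcal O(\theta^4).
\label{ext}
\end{equation}}

Since $S_2\le\frac12(D-1)\theta_1^2$, the correction in (\ref{ext}) is strictly positive. In every dimension, any sufficiently small noncommutativity therefore removes the event horizon of the classical extremal solution $\mu=q$.

For $D=5$ and $\theta_1=\theta_2=\theta$, we have $W_2=\theta^{-2}\int_0^1\artanh u\;e^{-yu/\theta}du$. Then $w_1=1/\theta$, $V_1=1/2\theta^2$, $w_2=\ln2/\theta^2$ and $V_2=1/2\theta^3$, so that
\begin{equation}
q_c=\frac{\theta}{\sqrt{1-\ln2}},\qquad\mu_0=\frac\theta2+\frac{q^2\ln2}{2\theta}.
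\end{equation}

We close with a few comments.

- As $\theta\to0$, (\ref{second}) and (\ref{ext}) return the commutative values $r_H$ and $q$. The minimal mass (\ref{Mmin}) scales as $\theta^{(D-3)/2}$ and vanishes in this limit.

- The number of horizons follows the same pattern in other operator orderings. Convolving the symbol with normalized Gaussians proportional to $e^{-X_i^2/\sigma_i}$, $\sigma_i\ge0$, amounts to the replacements
\[
\lambda_i\to\frac{\lambda_i}{1+\sigma_i\lambda_i},\qquad c\to c\prod_i(1+\sigma_i\lambda_i)^{-1/2}.
\]
The new $\lambda$ is still increasing with $0<\lambda\le\tau$, and the new $c$ is still positive and exponentially decaying. These are the only properties used for existence and uniqueness in Result 1 and for the count of roots in Result 5. The values of the thresholds and the expansions in $\theta$ do depend on the ordering; ours are those of the product (\ref{star}).

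- The choice $\sigma_i=\bar\theta_i$ gives coherent state expectation values, with $c=e^{-S_1\tau}$. The condition for a neutral horizon is then $r_H^2>S_1$. This is exactly the condition for the operator $\hat f$ to have negative spectrum, so the existence of a minimal mass is also a property of the operator itself.

- For $D=3$ we have $s=0$, and $(\hat r^2)^{-s}$ is the identity. The absence of a correction noticed in \cite{CES} holds to all orders.

- Unlike in the smeared models \cite{NSS,Riz,SSN}, $F(0)\neq1$ in the neutral case. The metric function is bounded, but we do not claim that (\ref{eff}) is regular at the origin.

\begin{thebibliography}{99}
\bibitem{SW} N. Seiberg and E. Witten, JHEP 09 (1999) 032.
\bibitem{DN} M. R. Douglas and N. A. Nekrasov, Rev. Mod. Phys. 73 (2001) 977.
\bibitem{DFR} S. Doplicher, K. Fredenhagen and J. E. Roberts, Commun. Math. Phys. 172 (1995) 187.
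\bibitem{Nas} F. Nasseri, Int. J. Mod. Phys. D 15 (2006) 1113, hep-th/0508122.
\bibitem{NF} K. Nozari and B. Fazlpour, gr-qc/0608077.
\bibitem{CES} M. Chabab, H. El Moumni and M. B. Sedra, \emph{On Schwarzschild black holes in a D-dimensional noncommutative space}, arXiv:1201.2547.
\bibitem{CTZ} M. Chaichian, A. Tureanu and G. Zet, Phys. Lett. B 660 (2008) 573.
\bibitem{JKP} T. Juri\'c, A. Naveena Kumara and F. Po\v zar, arXiv:2503.08560.
\bibitem{Tou} A. Touati, arXiv:2606.12470.
\bibitem{SS} P. Schupp and S. Solodukhin, arXiv:0906.2724.
\bibitem{OS} T. Ohl and A. Schenkel, arXiv:0906.2730.
\bibitem{WZZ} D. Wang, R. B. Zhang and X. Zhang, arXiv:0809.0614.
\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B 632 (2006) 547.
\bibitem{Riz} T. G. Rizzo, JHEP 09 (2006) 021, hep-ph/0606051.
\bibitem{SSN} E. Spallucci, A. Smailagic and P. Nicolini, arXiv:0801.3519.
\bibitem{DK} J. Derezi\'nski and M. Karczmarczyk, \emph{On the Weyl symbol of the resolvent of the harmonic oscillator}, arXiv:1611.04888.
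\bibitem{CRT} M. Cappiello, L. Rodino and J. Toft, Commun. Partial Differential Equations 40 (2015) 1096.
\bibitem{Lic} A. L. Licht, hep-th/0605140.
\bibitem{Vie} D. Viennot, arXiv:2111.07731.
\bibitem{Cor} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, Adv. Comput. Math. 5 (1996) 329.
\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Problems and Theorems in Analysis II}, Springer (1976), Part V, Chapter 1.
\bibitem{Kal} Th. Kaluza, Math. Z. 28 (1928) 161.
\end{thebibliography}

\end{document}
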